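# Time Evolution of Density Parameters for an Arbitrary Interaction between Matter and Dark Energy in Brans-Dicke Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

A flat universe containing interacting matter and dark energy is studied in generalized Brans-Dicke (BD) theory without a potential. No ansatz is made for the scale factor, the scalar field, the density parameters or the interaction term $Q$. The expansion history determines the density parameters and $Q$ at late times, independently of the coupling function, whenever the scalar field relaxes to general relativity. Two sharp thresholds for this relaxation are obtained from the full nonlinear equations. For dark energy of vacuum type, every expanding solution relaxes if $Q\le\kappa H(\rho_m+8\rho_D)$ with $\kappa<1$, and this statement fails for every $\kappa>1$. When $Q$ is unrestricted, the curvature of the coupling function has the critical value $\beta_c=\frac38(1+s^2)\approx7.34$, where $2\arctan3s=s\ln2$. Above it, a suitable interaction prevents relaxation. An explicit lower bound on $\omega(\phi)$, with two optimal constants, guarantees relaxation for every interaction and all initial data. In the standard nonminimally coupled theory, all solutions relax for all interactions if and only if the positive coupling constant satisfies $\xi\le\beta_c/2$.

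## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating (Riess et al. 1998). The dark energy held responsible may exchange energy with matter, and the form of this exchange is unknown. Conclusions that do not depend on that form are therefore desirable.

Generalized BD theory describes gravity by a metric, a scalar field $\phi$ and a coupling function $\omega(\phi)$. In this theory Roy, Nandi, Ghosh and Das (2018) calculated the density parameters of matter and dark energy, and an interaction term that can change sign. They prescribed four functions: $a(t)$, $\phi(a)$, $\omega(\phi)$ and the ratio of two equation of state (EoS) parameters. Their present value $\omega\approx-1.55$ makes the scalar a ghost, whereas the Cassini experiment requires $\omega\gtrsim4\times10^4$ in a ghost-free theory (Bertotti, Iess and Tortora 2003).

A large $\omega$ can arise dynamically, because the expansion can drive $\phi$ towards a pole of $\omega$, where general relativity (GR) is recovered (Damour and Nordtvedt 1993). This mechanism has been studied for open universes (Santiago, Kalligas and Wagoner 1998), by Lyapunov functions (Charters, Nunes and Mimoso 2001) and for broad classes of couplings (Serna, Alimi and Navarro 2002; Järv, Kuusk and Saal 2010, 2012). These are the closest earlier results. They concern a fixed EoS or the standard succession of eras. An interaction, however, can make the EoS oscillate, and an oscillating curvature is known to amplify nonminimally coupled fields during reheating (Bassett and Liberati 1998; Tsujikawa, Maeda and Torii 1999). To our knowledge, it has not been determined when the mechanism survives an arbitrary interaction.

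The present study addresses this question without any of the four ansatzes. Section 4 determines the density parameters and $Q$ on every relaxing solution. Section 5 gives a sharp condition on $Q$ that is valid for all couplings of the class defined below. Section 6 gives sharp conditions on the coupling that are valid for all $Q$.

Two methods are borrowed. Section 5 adapts the Sonin-Pólya argument for oscillation amplitudes (Szegő 1975, Sec. 7.31). Section 6 uses the worst-trajectory idea from planar switched systems (Balde, Boscain and Mason 2009; for nonlinear systems see Boscain, Charlot and Sigalotti 2006; Shevchenko and Liu 2026). The estimates needed are proved here.

## 2 Metric and Field Equations

The gravitational Lagrangian and the line element are

$$\mathcal L=\phi R-\frac{\omega(\phi)}{\phi}\,\partial_\mu\phi\,\partial^\mu\phi, \tag{1}$$

$$ds^2=-dt^2+a^2(t)\,d\mathbf x^2. \tag{2}$$

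With $H=\dot a/a$, and the factor $8\pi$ absorbed in the densities, the field equations are

$$3H^2+3H\frac{\dot\phi}{\phi}-\frac\omega2\frac{\dot\phi^2}{\phi^2}=\frac\rho\phi, \tag{3}$$

$$\ddot\phi+3H\dot\phi=\frac{T-\dot\omega\dot\phi}{2\omega+3},\qquad T=(1-3\gamma)\rho, \tag{4}$$

$$\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_D+3H(1+\gamma_D)\rho_D=-Q. \tag{5}$$

Here $\rho=\rho_m+\rho_D>0$, $\Omega_m=\rho_m/\rho$ and $\Omega_D=\rho_D/\rho$. Both densities are non-negative, and $\gamma_D$ is a constant in $[-1,0)$. The total EoS parameter therefore satisfies

$$-1\le\gamma=\gamma_D\Omega_D\le0. \tag{6}$$

We consider ghost-free couplings with a GR point at $\phi=\phi_*$. In terms of the Einstein-frame field $\sigma$, they are given by

$$\phi=\phi_*e^{-x(\sigma)},\qquad \alpha=\frac12\frac{dx}{d\sigma},\qquad 2\omega+3=\frac1{\alpha^2}. \tag{7}$$

Throughout, $x(\sigma)$ is any smooth even function on the real line such that $x(0)=0$, $\alpha>0$ for $\sigma>0$, and $x\to\infty$ as $\sigma\to\infty$. The curvature of the coupling at the GR point is

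$$\beta=\frac{d\alpha}{d\sigma}(0)=\lim_{x\to0}\frac1{(2\omega+3)x}\ge0. \tag{8}$$

An important example is a massless canonical field $\psi$ with nonminimal coupling $\xi>0$:

$$\phi=\phi_*-\xi\psi^2>0,\qquad 2\omega+3=3+\frac1{\beta(e^x-1)},\qquad\beta=2\xi. \tag{9}$$

Let $h=H+\dot\phi/(2\phi)$. Equations (3) and (4) become

$$3h^2=\frac\rho\phi+\dot\sigma^2,\qquad \frac d{dt}\left(a^3\phi\dot\sigma\right)=-\frac12a^3\alpha T. \tag{10}$$

This form is regular at $\sigma=0$. Since $\rho>0$, $h$ never vanishes, and the second Friedmann equation follows from (5) and (10). We always take the branch $h>0$. When $\omega\ge0$, this is equivalent to $H>0$.

## 3 Theoretical Model

### 3.1 Exact Reduction

Let a prime denote differentiation with respect to $N=\ln(a\sqrt\phi)$, so that $\dot N=h$. Define $\theta$ and $u$ by

$$\dot\sigma=\sqrt3\,h\tanh\theta,\qquad \rho=\frac{3\phi h^2}{\cosh^2\theta},\qquad H=h(1+u),\qquad u=\sqrt3\,\alpha\tanh\theta. \tag{11}$$

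Differentiating $\sinh\theta=\dot\sigma\sqrt{\phi/\rho}$ with the help of (5) and (10), one obtains the Damour-Nordtvedt equation in the form

$$\sigma'=\sqrt3\tanh\theta,\qquad \theta'=-\frac32(1-\gamma)\tanh\theta-\frac{\sqrt3}2(1-3\gamma)\alpha(\sigma). \tag{12}$$

Differentiating the expression for $\rho$ gives

$$(\ln h)'=-u-\frac32\left[1+\gamma+(1-\gamma)\tanh^2\theta\right]. \tag{13}$$

Since $|\sigma'|<\sqrt3$, solutions of (12) exist for all later $N$. By (13), $h/\sqrt\phi$ cannot increase. Thus $h$ is bounded, and $t\to\infty$ as $N\to\infty$.

Equation (5) also gives

$$Q=-\rho\dot\Omega_D-3H\rho\gamma\Omega_m. \tag{14}$$

These steps are reversible. Any smooth $\gamma(N)$ with values in $(-1,0)$, together with a solution of (12), defines a cosmological solution with $\gamma_D=-1$ and $\Omega_D=-\gamma$. Both of its densities are positive, and its interaction term is the smooth function (14).

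We say that a solution **relaxes** if $(\sigma,\theta)\to(0,0)$. It then has $\phi\to\phi_*$, $\omega\to\infty$ and $\dot\phi/(H\phi)\to0$.

### 3.2 Turning Points

A *turning point* is an instant with $\theta=0$ and $\sigma\ne0$. Its *amplitude* $X$ is the value of $x$ there. The motion is *outward* when $\sigma\theta>0$ and *inward* when $\sigma\theta<0$. With $w=|\theta|$, equation (12) gives

$$-4\frac{dw}{dx}=(1-3\gamma)\coth w\pm(1-\gamma)m(x),\qquad m=\sqrt{3(2\omega+3)}. \tag{15}$$

The upper sign applies to outward motion. The function $m$ is integrable at $x=0$, because $m\,dx=2\sqrt3\,d|\sigma|$.

In outward motion $dw/dx\le-1/4$, so $x$ is bounded. Hence $|\alpha|$ stays away from zero, and by (12) a turning point is reached in finite time.

Inward motion cannot stop while $\sigma\neq0$, because $\theta'$ has the sign of $-\sigma$ at $\theta=0$. Suppose that it lasts forever. Then $\sigma$ converges, $\tanh\theta$ is integrable and $\theta'$ is bounded, so $\theta\to0$. A nonzero limit of $\sigma$ would keep $\theta'$ of one sign and away from zero. Thus the solution relaxes.

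Every other nonconstant solution has an infinite sequence of amplitudes $X_k$, separated by passages through $\sigma=0$. By (15), $\cosh\theta\le e^{X_k}$ between the $k$-th turning point and the next. Such a solution therefore relaxes if and only if $X_k\to0$.

### 3.3 Small Oscillations

The linearization of (12) is

$$\sigma''+\frac32(1-\gamma)\sigma'+\frac32(1-3\gamma)\beta\sigma=0. \tag{16}$$

The ratio $r=\sigma'/\sigma$ obeys

$$r'=-p_\gamma(r),\qquad p_\gamma(r)=r^2+\frac32(1-\gamma)r+\frac32(1-3\gamma)\beta. \tag{17}$$

Let $\beta>3/8$. Then $p_0$ and $p_{-1}$ are positive, and $p_\gamma$ lies between them. All nonzero solutions therefore oscillate.

Start a solution of (16) at a turning point at $N=0$. We call a smooth history $\gamma(N)\in(-1,0)$ a *pump* if it has two properties:

- It equals the same constant $\bar\gamma$ near $N=0$ and near the next turning point.
- The value of $|\sigma|$ is larger at the second turning point than at the first.

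A pump produces non-relaxing solutions of the nonlinear equations, as follows. Small solutions of (12), after rescaling, converge to solutions of (16) on bounded intervals, and the zeros of $\theta$ are simple. For all sufficiently small amplitudes, the pump therefore multiplies $X$ by a factor in a fixed interval $[c_1,c_2]$ with $c_1>1$. The constant history $\bar\gamma$ multiplies it by a factor in $[c_3,1)$ with $c_3>0$.

Fix a small $\delta>0$. At each turning point, use the pump if $X_k<\delta$, and keep $\gamma=\bar\gamma$ otherwise. The resulting $\gamma$ is smooth. However small the initial amplitude is, the amplitudes eventually remain in $[c_3\delta,c_2\delta]$. For small $\delta$ this solution has $H>0$, and $Q/(H\rho)$ is bounded.

## 4 Determination of Density Parameters

Let $q=-\ddot a/(aH^2)$, $j=\dddot a/(aH^3)$ and $\varepsilon=\sigma^2+\theta^2$. Equations (11) and (13) give

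$$(1+u)(1+q)=\frac32\left[1+\gamma+(1-\gamma)\tanh^2\theta\right]+u-\frac{u'}{1+u}. \tag{18}$$

By (12), $u'$ is affine in $\gamma$. Hence $q=\frac12+A+(\frac32+B)\gamma$, where $A$ and $B$ are smooth functions of $(\sigma,\theta)$ that vanish to second order at the origin. The quantities $A$, $B$, $A'$ and $B'$ are all $O(\varepsilon)$, uniformly in the history $\gamma$. Solving for $\gamma$ and using (11), we get

$$\rho=3\phi_*H^2\,[1+O(\varepsilon)],\qquad \Omega_D=1-\Omega_m=\frac{2q-1}{3\gamma_D}+O(\varepsilon). \tag{19}$$

We next differentiate the exact expression for $\gamma$, use $dq/d\ln a=2q^2+q-j$, and substitute in (14). This gives

$$\frac Q{H\rho}=\frac{2j-6q+1}{3\gamma_D}+1-2q+O\big(\varepsilon(1+|j|)\big). \tag{20}$$

For $\gamma_D=-1$ the leading term is $\frac23(1-j)$. The leading terms in (19) and (20) are those of GR, where the connection between $j$ and the interaction is known (Zimdahl and Pavón 2004).

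At a turning point, $\rho/(3\phi_*H^2)=e^{-X}$ exactly. Together with Section 3.2, this proves the following statement.

**Result 1.** *A solution relaxes if and only if $\rho/(3\phi_*H^2)\to1$. On a relaxing solution, the density parameters and the interaction term are given by (19) and (20), with $\varepsilon\to0$ and with error constants independent of $Q$.*

It remains to decide which solutions relax.

## 5 Calculation of a Critical Interaction Term

### 5.1 An Exact Monotonic Quantity

Since $T=\rho_m+(1-3\gamma_D)\rho_D$, equation (5) gives

$$\dot T+6HT=3|\gamma_D|\,(Q_c-Q), \tag{21}$$

where

$$Q_c=\frac H{|\gamma_D|}\left[\rho_m+(1-\gamma_D)(1-3\gamma_D)\rho_D\right]. \tag{22}$$

For $\gamma_D=-1$ this is $Q_c=H(\rho_m+8\rho_D)$. Define the non-negative quantities

$$K=\frac{2\phi^2\dot\sigma^2}T=\frac{(2\omega+3)\dot\phi^2}{2T},\qquad E=\phi_*-\phi+K. \tag{23}$$

From (10) and $\dot\phi=-2\alpha\phi\dot\sigma$, one finds $\dot K=\dot\phi-K(6H+\dot T/T)$. Therefore

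$$\dot E=-\frac{3|\gamma_D|K}T\,(Q_c-Q). \tag{24}$$

In particular, if $Q\le Q_c$ after a time $t_0$, then at all later times

$$\phi(t)\ge\phi(t_0)-K(t_0). \tag{25}$$

### 5.2 Interactions below the Critical Value

Suppose that, from some time on, $H>0$ and $Q\le\kappa Q_c$ with $\kappa<1$. Since $|\gamma_D|Q_c\ge HT$, equation (24) gives

$$\frac{dE}{d\ln a}\le-3(1-\kappa)K. \tag{26}$$

By Section 3.2, we need only consider solutions with infinitely many turning points. Suppose that $E$ decreases to a limit $E_\infty>0$. Choose $\sigma_1>0$ such that $\phi_*-\phi\le E_\infty/2$ and $\sqrt3|\alpha|\le1/2$ for $|\sigma|\le\sigma_1$.

In this interval $K\ge E_\infty/2$, so every swing crosses it completely. A crossing takes $\Delta N\ge2\sigma_1/\sqrt3$, and hence $\Delta\ln a\ge\sigma_1/\sqrt3$. By (26), $E$ loses at least a fixed positive amount in each of infinitely many swings, which is impossible. Thus $E\to0$, so $X_k\to0$ and the solution relaxes.

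### 5.3 Interactions above the Critical Value

Let $\gamma_D=-1$ and $\kappa>1$, and write $\Omega=\Omega_D$. In the linear problem, equation (14) with $Q=\kappa_1Q_c$ reads

$$\Omega'=-f(\Omega),\qquad f=\kappa_1(1+7\Omega)-3\Omega(1-\Omega). \tag{27}$$

With $k=\frac32\beta(1+3\Omega)$, equation (16) gives

$$\left(\sigma^2+\frac{\sigma'^2}k\right)'=3(\kappa_1-1)\,\frac{1+7\Omega}{1+3\Omega}\,\frac{\sigma'^2}k. \tag{28}$$

For $\kappa_1=1$ we have $f=(1+\Omega)(1+3\Omega)$, and $\sigma=\cos\int_0^N\sqrt k\,dN$ is an exact solution. The phase accumulated while $\Omega$ falls from 1 to 0 is

$$\sqrt{\frac{3\beta}2}\int_0^1\frac{d\Omega}{(1+\Omega)\sqrt{1+3\Omega}}=\sqrt{3\beta}\,\arcsin\frac13. \tag{29}$$

It exceeds $\pi$ when

$$\beta>\beta_1=\frac{\pi^2}{3\arcsin^2(1/3)}\approx28.5.$$

For such $\beta$, take $\Omega(0)=\bar\Omega<1$ close to 1. The next turning point then occurs while $\Omega>0$. This remains true for $\kappa_1\in(1,\kappa)$ close to 1, and (28) shows that $|\sigma|$ has then increased.

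Now delay the start of the decline slightly, and let $\Omega$ jump back to $\bar\Omega$ just before the second turning point. By continuity, the gain still exceeds one. The function $U=\int d\Omega/f$ obeys $U'\ge-1$ in the sense of distributions, and mollifying $U$ preserves this inequality. We thus obtain a pump with $\Omega'\ge-f(\Omega)$.

On the nonlinear solution constructed in Section 3.3,

$$\frac Q{H\rho}=-\frac{\Omega'}{1+u}+3\Omega(1-\Omega)\le\kappa_1(1+7\Omega)+O(\varepsilon).$$

For small $\delta$ this implies $Q\le\kappa Q_c$.

**Result 2.** *For every coupling (7), a solution relaxes if, from some time on, $H>0$ and $Q\le\kappa Q_c$ with a constant $\kappa<1$. No lower bound on $Q$ is required. The value 1 is optimal: if $\gamma_D=-1$, $\beta>\beta_1$ and $\kappa>1$, there are smooth non-relaxing solutions with $H>0$ and $Q\le\kappa Q_c$ that start arbitrarily close to GR.*

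## 6 Choice of the Coupling Function

We now place no restriction on $Q$. The convergence proofs in this section use only $-1\le\gamma\le0$, so they also allow $\gamma_D$ to vary with time.

### 6.1 The Critical Value of β

Let $\beta>3/8$. Between two turning points of (16), $r$ decreases from $0$ to $-\infty$, and then from $+\infty$ to $0$. For any real $\lambda$, equation (17) gives

$$\Delta\ln|\sigma|-\lambda\,\Delta N=\mathrm{PV}\!\int_{-\infty}^{\infty}\frac{r-\lambda}{p_\gamma(r)}\,dr\le\Lambda(\lambda),$$

$$\Lambda(\lambda)=\mathrm{PV}\!\int_{-\infty}^{\infty}\max\left\{\frac{r-\lambda}{p_0(r)},\frac{r-\lambda}{p_{-1}(r)}\right\}dr. \tag{30}$$

The principal value is symmetric at infinity because $\sigma'$ is continuous at $\sigma=0$. Equality is attained by choosing the maximizing $\gamma$ at each $r$. In particular, the largest possible ratio of successive extrema of $|\sigma|$ is $g=e^{\Lambda(0)}$.

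Since $p_{-1}-p_0=\frac32(r+3\beta)$, the maximizing choice for $\lambda=0$ is $\gamma=-1$ on $J=(-3\beta,0)$ and $\gamma=0$ elsewhere. Put $s=\sqrt{8\beta/3-1}$. Then

$$p_{-1}=\left(r+\tfrac32\right)^2+\tfrac94s^2,\qquad p_0=\left(r+\tfrac34\right)^2+\tfrac9{16}s^2.$$

The logarithmic terms of the integral add up to $\frac12\ln[p_{-1}(0)/p_0(0)]=\ln2$. From this one subtracts the two quantities

$$\frac32\int_J\frac{dr}{p_{-1}}=\frac1s\left[\arctan\frac1s+\arctan\frac{2\beta-1}s\right]=\frac{\arctan3s}s,$$

$$\frac34\int_{\mathbb R\setminus J}\frac{dr}{p_0}=\frac1s\left[\pi-\arctan\frac1s-\arctan\frac{4\beta-1}s\right]=\frac{\arctan3s}s.$$

Hence

$$g=2\exp\left(-\frac{2\arctan3s}s\right). \tag{31}$$

This increases strictly from $2e^{-6}$ to 2. It equals one at

$$\beta_c=\frac38\left(1+s_c^2\right)\approx7.34,\qquad 2\arctan3s_c=s_c\ln2. \tag{32}$$

Substitution shows that $4.30<s_c<4.32$. The only numerical consequence needed below is $0.63<\sqrt{3/\beta_c}<0.65$.

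Let $\beta>\beta_c$. Replace the maximizing history by $-1/2$ near the two ends of the swing, and approximate it in $L^1$ by a smooth function with values in $(-1,0)$. Solutions depend continuously on $\gamma$ in $L^1$, so the result is a pump. By Section 3.3, non-relaxing solutions exist.

The function $\Lambda$ is continuous and decreases strictly from $+\infty$ to $-\infty$. Let $\lambda_*(\beta)$ be its zero. The durations of the swings are uniformly bounded, so (30) bounds the evolution matrix of (16) by $Ce^{\lambda_*\Delta N}$ for every history. The maximizing history attains this exponent.

For $3/8<\beta<\beta_c$ we have $\lambda_*<0$. The terms omitted from (16) are cubic, uniformly in $\gamma$. On a relaxing solution, Gronwall's inequality first gives exponential decay, so that $\int\varepsilon\,dN<\infty$. A second application gives

$$\varepsilon=O\left(a^{2\lambda_*}\right). \tag{33}$$

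### 6.2 Swings of Finite Amplitude

Fix $X>0$ and put $\tau=X-x$. Let $w_\pm$ be the positive solutions of

$$4\frac{dw_+}{d\tau}=\coth w_++m,\qquad 4\frac{dw_-}{d\tau}=\max\{4\coth w_--2m,\ \coth w_--m\} \tag{34}$$

that start from $w_\pm=0$ at $\tau=0$. Near $\tau=0$ they are the orbits of (12) through the turning point with $\gamma=0$ and $\gamma=-1$, respectively. Denote their limits at $x=0$ by $W_\pm(X)$.

The right-hand sides of (34) decrease with $w$. Solutions are therefore ordered, and the gap between two of them cannot grow as $x$ decreases. It follows that $W_\pm$ are continuous and nondecreasing in $X$.

By (15), every inward motion from amplitude $X$ has $w\le w_-$. Every outward motion ending at amplitude $X$ has $w\ge w_+$. Thus every interaction satisfies

$$W_+(X_{k+1})\le W_-(X_k). \tag{35}$$

Suppose that $W_-<W_+$ on $(0,X_0]$. Once an amplitude is at most $X_0$, the sequence $X_k$ decreases by (35). A positive limit would contradict $W_-<W_+$, so the solution relaxes.

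To compare $W_-$ with $W_+$, put

$$m_c=\sqrt{\frac3{\beta_cx}},\qquad\eta=m-m_c,$$

and suppose that $\eta\ge0$ on $(0,X]$. Let $v_\pm$ solve (34) with $\coth w$ replaced by $1/w$ and $m$ replaced by $m_c$. These are the two parts of the maximizing linear swing at $\beta=\beta_c$. Since $g=1$ there, they have a common value $V$ at $x=0$. Their equations give $v_+^2\ge\tau/2$ and $v_-^2\le2\tau$.

By comparison, $d=w_+-v_+\ge0$, and

$$4\frac{dd}{d\tau}>\frac1{w_+}-\frac1{v_+}+\eta\ge-\frac{2d}\tau+\eta.$$

Multiplying by $\sqrt\tau$ and integrating, we get

$$W_+(X)-V>\frac14\int_0^X\eta(x)\sqrt{1-\frac xX}\,dx. \tag{36}$$

The function $L(v)=\coth v-1/v$ is increasing and satisfies $L(v)\le v/3$. Wherever $w_->v_-$, we have $\coth w_-\le1/v_-+L(\sqrt{2X})$. Subtracting the equations for $w_-$ and $v_-$ on that set gives

$$W_-(X)-V\le\int_0^X\max\left\{L\big(\sqrt{2X}\big)-\frac{\eta(x)}2,\ 0\right\}dx. \tag{37}$$

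### 6.3 A General Condition on the Coupling

Consider the condition $\eta\ge1$, which reads

$$\sqrt{2\omega+3}\ \ge\ \frac1{\sqrt3}+\frac1{\sqrt{\beta_c\ln(\phi_*/\phi)}}. \tag{38}$$

First let $X\le4$. The right-hand side of (36) is at least $X/6$. That of (37) is less than $X/6$, because $L(\sqrt8)<0.66$. Hence $W_-<W_+$.

Next let $X\ge4$. Since $m\ge1$, we have $dw_-/d\tau\le\coth w_--\frac12$. Therefore

$$X\ge\int_0^{W_-}\left(2-\frac8{e^{2w}+3}\right)dw\ge2W_--\frac43\ln4,$$

which gives $W_-<X/2+0.93$.

For the outward curve, $4\,dw_+/d\tau\ge2/(1-e^{-2w_+})+m_c$. Hence $w_+\ge\tau/2$, and

$$\frac d{d\tau}\left(w_++\frac12e^{-2w_+}\right)\ge\frac12+\frac14\left(1-e^{-\tau}\right)m_c.$$

Both $1-e^{-\tau}$ and $m_c$ increase with $\tau$. By Chebyshev's integral inequality, the mean of their product is at least the product of their means. Thus

$$W_+\ge\frac X2+\frac{1-e^{-X}}2+\frac12\left(1-\frac1X\right)\sqrt{\frac{3X}{\beta_c}}>\frac X2+0.96.$$

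Condition (38) therefore gives $W_-<W_+$ for every $X$, and all solutions relax.

If we know only that $\beta<\beta_c$, equation (8) shows that (38) holds for small $x$. By (15), a solution starting close to GR has a small first amplitude, if it has one at all. Every such solution therefore stays close to GR and relaxes.

To test the constant $1/\sqrt3$, suppose that $m\le m_1<1$ for all large $x$. Put $M=\int_0^Xm\,dx$. Equation (34) gives $W_-\ge X-M/2$. It also gives $w_+\ge\tau/4$. Since $\coth(\tau/4)-1$ is integrable at infinity, we have $W_+\le(X+M)/4+C$ for large $X$, with $C$ independent of $X$. Consequently

$$W_--W_+\ge\frac34(X-M)-C\to\infty.$$

The history that follows $w_-$ inward and uses $\gamma=0$ outward thus increases every sufficiently large amplitude. Smoothing it on each swing, as in Section 6.1, gives a non-relaxing solution.

Finally, the Cauchy-Schwarz inequality shows that the coupling $2\omega+3=C_0+1/(\beta x)$ obeys

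$$\sqrt{2\omega+3}\ge c+\frac1{\sqrt{bx}}\qquad\text{whenever}\qquad\frac{c^2}{C_0}+\frac\beta b\le1.$$

If $0\le c<1/\sqrt3$, take $c^2<C_0<1/3$ and $\beta$ small. If $b>\beta_c$, take $\beta_c<\beta<b$ and $C_0$ large. Both choices admit non-relaxing solutions, so neither constant in (38) can be improved.

### 6.4 The Nonminimally Coupled Field

Consider (9) with $\beta\le\beta_c$. Using $1/(e^x-1)\ge1/x-1/2$, we find $m>3$ and $m^2\ge m_c^2+8$.

For $x\le1$ we have $(m_c+2\sqrt x)^2<m_c^2+6.6$, so $\eta\ge2\sqrt x$. For $X\le1$, equations (36) and (37) then give

$$W_+-V>\frac\pi{16}X^{3/2},\qquad W_--V\le\frac13\left(\frac{\sqrt{2X}}3\right)^3=\frac{2\sqrt2}{81}X^{3/2}.$$

Hence $W_-<W_+$ in this range.

For $X\ge1$, the inequality $m>3$ gives $W_+\ge X\ge1$. It also makes $w_-$ decrease whenever $\tanh w_-\ge2/3$, so that $W_-\le\frac12\ln5<1$. Thus $W_-<W_+$ for every $X$.

**Result 3.** *Let the interaction be arbitrary, subject to (6), and let $\beta_c$ be given by (32).*

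*(a) If $\beta<\beta_c$, all solutions starting in a fixed neighbourhood of GR relax, for every interaction. If $\beta>\beta_c$, there are smooth expanding solutions, with $\gamma_D=-1$ and bounded $Q/(H\rho)$, that start arbitrarily close to GR and do not relax.*

*(b) If (38) holds for $0<\phi<\phi_*$, every solution relaxes. This becomes false if $1/\sqrt3$ is decreased or $\beta_c$ is increased.*

*(c) In the nonminimally coupled theory (9), all solutions relax for all histories (6) if and only if $\xi\le\beta_c/2\approx3.67$.*

*(d) For $3/8<\beta<\beta_c$, every relaxing solution obeys (33). The exponent $\lambda_*$ is optimal for the linearized equation.*

## 7 Results and Discussion

Table 1 collects the conclusions for dark energy of vacuum type.

**TABLE 1.** Relaxation to GR for $\gamma_D=-1$, where $Q_c=H(\rho_m+8\rho_D)$.

| Coupling | Interactions allowed | Conclusion |
|---|---|---|
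| Any coupling (7) | $Q\le\kappa Q_c$, $\kappa<1$ | All expanding solutions relax |
| $\beta>\beta_1$ | $Q\le\kappa Q_c$, $\kappa>1$ | Relaxation can fail |
| $\beta<\beta_c$ | All | Solutions near GR relax |
| $\beta>\beta_c$ | All | Relaxation can fail near GR |
| Condition (38) | All | All solutions relax |
| Theory (9) | All | All solutions relax exactly when $\xi\le\beta_c/2$ |

Roy et al. (2018) found that matter is at present decaying into dark energy. Result 2 shows that a continuing transfer in this direction never prevents relaxation in an expanding universe, however strong it is. Since $Q_c\ge H\rho$, the result also covers every interaction with $Q\le\kappa H\rho$ and $0\le\kappa<1$, with any number of sign changes. In all these cases the late-time density parameters and interaction term follow from $a(t)$ and $\gamma_D$ through (19) and (20).

The failures of relaxation cannot be detected by studying one era at a time. For $\beta>0$, equation (16) is stable for each constant $\gamma\in[-1,0]$. However, its restoring force is four times stronger under vacuum domination than under matter domination. An interaction can supply the strong force while the field moves inward and the weak force while it moves outward. This produces the factor 2 in (31), while the exponential factor is the loss due to cosmic friction.

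The global statements do not follow from the linear analysis. For example, the quadratic model $x=\beta\sigma^2$ of Damour and Nordtvedt has $m\to0$ at large $x$. By Section 6.3, it has non-relaxing solutions of large amplitude for every $\beta>0$, although $H$ need not stay positive on them. In theory (9), by contrast, the linear threshold is also the global threshold, and relaxation holds at the threshold itself.

## 8 Concluding Remarks

The late-time evolution of interacting matter and dark energy has been obtained in generalized BD theory without a potential and without empirical ansatzes. Relaxation to GR is governed by two sharp thresholds, the interaction term $Q_c$ and the curvature $\beta_c$. Whenever the field relaxes, the expansion history fixes the density parameters and the interaction term at late times.

The analysis is restricted to flat homogeneous backgrounds with negligible radiation. The interactions used to prove sharpness are smooth prescribed functions of time, and they have not been derived from a microscopic Lagrangian. For $\gamma_D=-1$ and $\beta_c<\beta\le\beta_1$, the critical value of $\kappa$ is finite and at least one, but its exact value has not been determined here.
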